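# A short proof that $K_5$-minor-free graphs of maximum degree at least seven are class 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Gao and Wu proved that every $K_5$-minor-free graph of maximum degree $\Delta\ge7$ is $\Delta$-edge-colourable. We give a short proof from first principles. It rests on one new lemma about the edges leaving a Vizing fan, one contraction step and one discharging rule. It uses no embedding and no structure theorem, and every lemma it needs is proved here.

## 1. Introduction

All graphs are finite and simple. We give a new proof of the following theorem.

**Theorem 1** (Feng, Gao and Wu [2]). *If $G$ has no $K_5$ minor and $\Delta(G)\ge7$, then $\chi'(G)=\Delta(G)$.*

**Previous proofs.** For planar graphs, the theorem is due to Vizing [7] when $\Delta\ge8$, and to Sanders and Zhao [5] and Zhang [10] when $\Delta=7$. We know of two routes to the full statement.

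- The proof in [2] combines Wagner's decomposition theorem [8] with a rooted version of the planar discharging argument, which has seven rules. It quotes Vizing's adjacency lemma, four further adjacency lemmas from [5, 10], and a separate edge bound for $\Delta\ge8$.
- Cao, Luo, Miao and Zhao [1] proved that every 7-critical graph has average degree at least 6. This implies Theorem 1 by the standard argument in Section 2, and it is the most direct earlier route we know. Their proof has five discharging rules and uses eleven adjacency lemmas, six quoted and five new. Some of the new ones concern vertices at distance four, and their proofs draw on further results about Kierstead paths, brooms, kites and forks.

**What is new.** Theorem 1 does not require a critical graph to be dense. A dense minor is enough.

**Theorem 2.** *A graph of maximum degree at most $7$ that is not $7$-edge-colourable has a minor of average degree at least $6$.*

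As a statement, Theorem 2 is weaker than the result of [1]. Our contribution is a short, self-contained proof of it, and hence of Theorem 1 at full strength. There are two simplifications.

1. A single *exit lemma* (Lemma 6) bounds the number of edges from a fan to vertices of small degree. It replaces the separate recolouring arguments for vertices of degrees 3, 4 and 5.
2. Vertices of small degree that compete with a vertex of degree 3 for charge are contracted away. This removes the need for lemmas about distance four and leaves one discharging rule.

The exit lemma is in the spirit of Woodall's adjacency lemma [9]. Other ideas from earlier work are credited where they appear. No cited result is needed to check the proof.

## 2. Theorem 2 implies Theorem 1

Both steps of this deduction are classical; see [4, 8] for the first and [7] for the second.

*Every graph of average degree at least $6$ has a $K_5$ minor.* Take a minimal minor having $n\ge1$ vertices and at least $3n-1$ edges. It has exactly $3n-1$ edges and no isolated vertex. Each edge lies in at least three triangles, since otherwise we could contract it. Some vertex $v$ has degree at most 5, and its neighbours induce a graph of minimum degree at least 3. That graph is $K_4$ or contains the wheel with four spokes, so it has a $K_4$ minor. Together with $v$, this gives a $K_5$ minor.

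*For $k\ge7$, every $K_5$-minor-free graph of maximum degree at most $k$ is $k$-edge-colourable.* For $k=7$ this follows from Theorem 2 and the previous paragraph. For $k\ge8$, use induction on $k$. Take an edge-minimal counterexample $G$, an edge $xy$, and a $k$-edge-colouring of $G-xy$. Every colour appears at every vertex of degree $k$ in $G$, except for one colour at $x$ and one at $y$. Hence some colour class $F$ covers all these vertices. By induction $G-F$ is $(k-1)$-edge-colourable, so $G$ is $k$-edge-colourable, a contradiction. ∎

## 3. Fans

It remains to prove Theorem 2. From now on, a *colouring* is a proper edge-colouring with colours $1,\dots,7$. By passing to a subgraph, we assume that $G$ has maximum degree at most 7 and has no colouring, while every proper subgraph has one.

Degrees $d(v)$ and neighbours always refer to $G$. A *$k$-vertex* is a vertex of degree $k$. A vertex is *small* if its degree is at most 5.

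Write $M(v)$ for the set of colours missing at $v$ in the current colouring. An *$(a,b)$-chain* is a component of the spanning subgraph formed by the edges coloured $a$ or $b$. If $v$ misses $a$ or $b$, its chain is a path, possibly trivial, with $v$ as an end. To *swap $(a,b)$ at $v$* is to interchange the two colours on this path. This changes missing sets only at the ends of the path.

Since $G$ has no colouring, we have the usual Kempe property.

**(K)** In any colouring of $G-xy$, the sets $M(x)$ and $M(y)$ are nonempty and disjoint. If $a\in M(x)$ and $b\in M(y)$, then $x$ and $y$ are the two ends of one $(a,b)$-chain.

Given a colouring of $G-xy$, build the *fan* $Y$ at $x$ as follows. Start with $Y=\{y\}$. While some edge $xv$ with $v\notin Y$ has a colour missing at a vertex of $Y$, add $v$ to $Y$, and call the earliest such vertex of $Y$ the *parent* of $v$. The final set $Y$ does not depend on the order of the additions. Put
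$$A=M(x),\qquad B=\bigcup_{u\in Y}M(u),\qquad S=A\cup B,\qquad R=\{1,\dots,7\}\setminus S.$$
Thus $|A|=8-d(x)$. Vertices not in $Y\cup\{x\}$ are *outside*. Two colourings, each of $G$ minus an edge at $x$, are *equivalent* if they give the same $Y$, $A$ and $B$.

Let $u\in Y$, and let $y=u_0,u_1,\dots,u_k=u$ be the sequence in which each vertex is the parent of the next. To *shift to $u$*, move the colour of $xu_i$ to $xu_{i-1}$ for $1\le i\le k$, leaving $xu$ uncoloured. Each moved colour is now missing at $u_i$ instead of $u_{i-1}$. So the sequence can be added to the new fan in reverse order, and the new colouring is equivalent to the old one.

The next lemma is Vizing's fan lemma, in the form of [6, Theorem 2.1].

**Lemma 3.** *The sets $M(v)$, $v\in Y\cup\{x\}$, are pairwise disjoint. If $a\in A$, $u\in Y$ and $b\in M(u)$, then the $(a,b)$-chain at $x$ ends at $u$. Moreover,*
$$|R|=d(x)-|Y|\le d(x)+d(y)-9, \tag{1}$$
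$$\sum_{u\in Y}\bigl(d(u)-6\bigr)=2. \tag{2}$$

*Proof.* Shifting to $u$ removes no colour from $M(u)$, so (K) gives $A\cap B=\emptyset$.

Let $a\in A$ and $b\in B$, and let $u$ be the earliest vertex of $Y$ missing $b$. The shift to $u$ moves neither $a$ nor $b$. By (K), the $(a,b)$-chain at $x$ therefore ends at $u$.

Suppose that $v$ is the earliest vertex of $Y$ sharing a missing colour $b$ with an earlier one. Swap $(a,b)$ at $v$. This changes no colour at $x$ and no missing set of an earlier vertex. So $v$ is still in the fan and now misses $a$, contrary to the first paragraph. This proves the first two assertions.

The edges from $x$ to $Y\setminus\{y\}$ carry exactly the colours of $B$, and the edges from $x$ to outside vertices carry exactly those of $R$. Hence $|R|=d(x)-|Y|$ and
$$|Y|-1=|B|=1+\sum_{u\in Y}(7-d(u))\ge 8-d(y).$$
This gives (1) and (2). ∎

By (2), every fan contains at least two 7-vertices, so every vertex has at least two neighbours of degree 7. By (1), every edge $xy$ satisfies $d(x)+d(y)\ge9$. Call the edge *tight* if equality holds.

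Lemma 3 gives two more ways of passing to an equivalent colouring.

**(E1)** If $a\in A$ and $c$ is any other colour, we may swap any $(a,c)$-chain that avoids $x$. Such a chain has no end in $Y$, so the colours at $x$ and the missing sets on $Y$ are unchanged.

**(E2)** Let $a\in A$ and $b\in B$. If an outside vertex $w$ misses $a$ or $b$, its $(a,b)$-chain avoids $x$, so we may swap $(a,b)$ at $w$. These transpositions generate all permutations of $S$. Hence *we can turn $M(w)\cap S$ into any subset of $S$ of the same size*, without touching any edge whose colour is in $R$.

The next lemma is a fan version of the Kostochka–Stiebitz lemma on short Kierstead paths [6, Theorem 3.3].

**Lemma 4.** *Let $d(x)\le6$. If an edge $uw$, with $u\in Y$ and $w$ outside, has its colour in $S$, then $M(w)\subseteq R$.*

*Proof.* Suppose that $uw$ has colour $c\in S$ and $w$ misses $p\in S$. Shift to $u$, and choose $b\in M(u)$.

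If $c\in B$, make $w$ miss some $a\in A$, by swapping $(a,p)$ at $w$ if $p\in B$. Then swap $(a,c)$ at $w$. Now $uw$ has colour $a$ and $w$ misses $c$. So we may assume that $c\in A$.

Since $|A|\ge2$, we can in the same way make $w$ miss some $a\in A\setminus\{c\}$. Swap $(a,b)$ at $w$. Now the $(c,b)$-chain at $u$ is the single edge $uw$, contrary to (K). ∎

**Corollary 5** (see [5, 10]). *If $xy$ is tight and $d(x)\le6$, then every vertex other than $x$ and $y$ within distance two of $x$ has degree $7$.*

*Proof.* Colour $G-xy$. Then $M(x)\cup M(y)$ contains all seven colours, so $R=\emptyset$ and $Y=N(x)$. By Lemmas 3 and 4, none of the vertices in question misses a colour. ∎

## 4. The exit lemma

An *exit* is an edge joining a vertex of $Y$ to a small outside vertex. Equivalent colourings have the same exits.

**Lemma 6.** *Suppose that $x$ is small and $|R|\le2$. Then at least one of the following holds:*

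(i) *the exits have distinct colours, all in $R$;*

(ii) *$|R|=2$ and all exits have the same outside end.*

*Proof.* We have $|A|\ge3$, and every small vertex misses at least two colours.

**Case 1: in some equivalent colouring, an exit $e$ has its colour in $S$.**

Work in that colouring, and let $t$ be the outside end of $e$. By Lemma 4, $M(t)=R$ and $|R|=2$. In any equivalent colouring with $M(t)=R$, the following holds.

> (∗) If $r\in R$, and $a\in A$ is not the colour of $e$, then the $(a,r)$-chain at $t$ ends at $x$.

Otherwise, swapping that chain would make $t$ miss $a$ without changing $e$, contrary to Lemma 4. So, for such $a$ and $r$, any other $(a,r)$-chain may be swapped by (E1) without changing $M(t)$.

Suppose that there is an exit $uw$ with outside end $w\ne t$. If $w$ misses fewer than two colours of $S$, it misses some $r\in R$. Choose $a\in A$ that is neither missing at $w$ nor the colour of $e$, and swap $(a,r)$ at $w$. After at most two such steps, $w$ misses two colours of $S$.

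By (E2), make $w$ miss two colours $a,a'\in A$. We still have $M(t)=R$, and we may assume that $a$ is not the current colour of $e$. By Lemma 4, the colour $r$ of $uw$ lies in $R$. Swap $(a,r)$ at $w$. Now $uw$ has colour $a$ and $w$ misses $a'$, contrary to Lemma 4. Thus (ii) holds.

**Case 2: in every equivalent colouring, all exits have colours in $R$.**

Suppose that (i) fails, so that two exits $uw$ and $u'w'$, with $u,u'\in Y$, have the same colour $r$. Shifts do not recolour exits. Neither do the swaps in (E1) and (E2), since the new colour would lie in $A$. Hence, throughout any sequence of these operations:

> (†) $w$ and $w'$ miss no common colour $a\in A$.

Indeed, one of their $(a,r)$-chains would avoid $x$, and swapping it would recolour an exit.

Since $|R|\le2$ and $r$ is present at $w$ and $w'$, each of them misses a colour of $S$. We may assume that one of them misses two. For otherwise both miss the second colour $r'$ of $R$, and some $a\in A$ is missing at neither. One of their $(a,r')$-chains then avoids $x$, and we swap it. By symmetry, say that $w$ misses two colours of $S$.

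Shift to $u$ and choose $b\in M(u)$. By (E2), make $w$ miss $b$ and some $a\in A$. If $w'$ misses no colour of $A$, it misses some $p\in B$; choose $a'\in A\setminus\{a\}$ and swap $(a',p)$ at $w'$. This could remove $b$ from $M(w)$ only by making $w$ miss $a'$ as well, which (†) forbids. In either case we now have
$$a,b\in M(w),\qquad a'\in M(w'),\qquad a,a'\in A,$$
and $a\ne a'$ by (†).

Perform the following four steps.

1. Recolour $uw$ with $b$, so that $u$ misses $r$.
2. Swap $(a',r)$ at $w'$, so that $u'w'$ gets colour $a'$.
3. Swap $(a,r)$ at $w$, so that $w$ misses $r$.
4. Recolour $uw$ with $r$.

By (K) applied to $xu$, the chains in steps 2 and 3 avoid both $x$ and $u$. In particular, step 4 is legal. No colour at $x$ has changed, and $M(u)$ is restored. The other vertices of $Y$ miss none of $a,a',r$, so their missing sets are unchanged.

The final colouring is therefore equivalent to the original one. But the exit $u'w'$ now has colour $a'\notin R$, a contradiction. ∎

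## 5. Neighbours of small vertices

Let $s(v)$ be the number of small neighbours of $v$. If $x$ is small and $Y$ contains no small vertex, then each $u\in Y$ is incident with exactly $s(u)-1$ exits.

We now derive the two facts needed for the final count. Lemma 7(a) is essentially due to Luo, Miao and Zhao [3], and Lemma 7(b) to Sanders and Zhao [5]. Estimates like Lemma 8 appear in [1].

**Lemma 7.** *Suppose that $d(x)\in\{3,4\}$, that $x$ has no small neighbour, and that some neighbour $y$ of $x$ has $s(y)\ge d(x)-1$.*

(a) *All neighbours of $x$ have degree $7$. Moreover, $s(y)=d(x)-1$, and $s(v)=1$ for every other neighbour $v$ of $x$.*

(b) *If $d(x)=3$ and $z$ is the other small neighbour of $y$, then $yz$ lies in no triangle.*

*Proof.* (a) Take any colouring of $G-xy$. There are at least $d(x)-2$ exits at $y$, with distinct outside ends, while $|R|\le d(x)-2$ by (1). So Lemma 6(ii) is impossible, and (i) holds. Thus $|R|=d(x)-2$, there is exactly one exit of each colour in $R$, and all exits are at $y$. In particular, $s(y)=d(x)-1$. By (1) and (2), $Y=\{y,v\}$ with $d(y)=d(v)=7$, and $s(v)=1$. Here $B=M(y)=\{b\}$, where $b$ is the colour of $xv$.

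Let $v'$ be any other neighbour of $x$. Then $xv'$ has a colour $r\in R$. Let $yw$ be the exit of colour $r$. The vertex $w$ misses a colour of $S$, so by (E2) we can make it miss $b$. Recolour $yw$ with $b$. Now $y$ misses $r$, and the first paragraph, applied to the new colouring, gives $d(v')=7$ and $s(v')=1$.

(b) Now $B=\{b\}$, $R=\{r\}$, and $yz$ has colour $r$. Suppose that $t$ is a common neighbour of $y$ and $z$. Then $t\ne x$, and $yt$ has a colour $a\in A$. By (E2), make $z$ miss $a$ and $b$. The colour $c$ of $zt$ now lies in $A\setminus\{a\}$. Swap $(c,b)$ at $z$. All these swaps avoid $y$, by (K). So the $(a,b)$-chain at $y$ is now the path $ytz$, contrary to (K). ∎

**Lemma 8.** *If $d(x)\in\{4,5\}$ and $x$ is on no tight edge, then*
$$\sum_{u\in N(x),\ d(u)=7}\frac1{s(u)}\ \ge\ 6-d(x).$$

*Proof.* **Suppose that $d(x)=5$.** Every vertex $u$ has two neighbours of degree 7, so $s(u)\le5$. We are therefore done if all five neighbours of $x$ have degree 7. Otherwise, colour $G-xy$ for a neighbour $y$ with $d(y)\le6$. By (1), $|R|\le2$.

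If $Y$ has no small vertex, take two 7-vertices of $Y$. By Lemma 6, either one of them has no exit, or each has exactly one. Together they contribute at least 1.

If $Y$ has a small vertex, then (2) and $|Y|\le5$ show that it has exactly one, and at least three 7-vertices. So $|R|\le1$, and there is at most one exit. Two of these 7-vertices have no exit, and each of them contributes at least $\frac12$.

**Suppose that $d(x)=4$.** Since $x$ is on no tight edge, it has no small neighbour. If some neighbour $y$ has $s(y)\ge3$, the sum is at least 3 by Lemma 7(a). So assume that every term is at least $\frac12$. We are then done unless $x$ has a neighbour $y$ of degree 6.

Colour $G-xy$. By (1), $|R|\le1$, so there is at most one exit. If there is none, two 7-vertices of $Y$ contribute 1 each. Otherwise they contribute at least $1+\frac12$, and $R=\{r\}$, where $r$ is the colour of the exit. It suffices to show that the outside neighbour $v$ of $x$ has degree 7.

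If not, $v$ misses a colour, which lies in $S$ because $xv$ has colour $r$. By (E2), make $v$ miss some $a\in A$, and recolour $xv$ with $a$. This leaves $Y$ unchanged and replaces $R$ by $\{a\}$. The exit still has colour $r$, contrary to Lemma 6. ∎

## 6. Proof of Theorem 2

**The minor.** Let $Z$ be the set of small vertices $z$ that have a common neighbour with a 3-vertex other than $z$. For each $z\in Z$, fix such a 3-vertex $x_z$ and a common neighbour $y_z$. A 3-vertex has no small neighbour, by (1). So Lemma 7 shows that:

- $y_z$ has degree 7, and its only small neighbours are $z$ and $x_z$;
- $y_z$ is the only common neighbour of $z$ and $x_z$;
- the edge $y_zz$ lies in no triangle.

Also, $z$ is on no tight edge, by Corollary 5, because $x_z$ is at distance exactly two from $z$. In particular, $z$ is not a 2-vertex.

Form $H$ from $G$ by deleting $Z$ and all 2-vertices, and adding, for each $z\in Z$, the edges
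$$y_zt\qquad\text{for all } t\in N(z)\setminus(Z\cup\{y_z\}).$$
No such $t$ is a 2-vertex, by (1). The graph $H$ is a minor of $G$, because the added edges arise on contracting each $z$ into $y_z$. It is nonempty, because it contains all 7-vertices. (The proof in [2] also removes the 2-vertices first.)

No added edge is already in $G$, since $y_zz$ lies in no triangle. Nor is one edge added for two different vertices $z,z'\in Z$. Its ends would be two common neighbours of $z$ and $z'$, one of them $y_z$. The first property above would give $z'=x_z$, contradicting the second.

Every neighbour of $z\in Z$ that remains in $H$ is incident with an edge added for $z$. This includes $y_z$, because $z$ has a second neighbour of degree 7. Consequently
$$d_H(v)\ge d(v)\quad\text{for every } v\in V(H) \text{ not adjacent to a 2-vertex.} \tag{3}$$
If $v$ is adjacent to a 2-vertex, then $v$ and all its other neighbours have degree 7, by (1) and Corollary 5. In that case $d_H(v)\ge6$.

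**The count.** Give each $v\in V(H)$ the charge $d_H(v)-6$. We must show that the total charge is nonnegative. Apart from $d_H$, degrees and adjacency still refer to $G$.

Call a vertex of $H$ *needy* if it is small, or if it is a 6-vertex on a tight edge. We use one rule, a form of the equal sharing used in [1].

> **Rule.** Every 7-vertex with a needy neighbour divides one unit of charge equally among its needy neighbours.

A neighbour of a 2-vertex has no needy neighbour and gives nothing. Together with (3), this shows that every vertex that is not needy ends with nonnegative charge. A needy vertex $x$ starts with charge at least $d(x)-6$. There are two cases.

*Suppose that $x$ is on a tight edge $xy$.* The two degrees are 3 and 6, or 4 and 5. So both ends lie in $H$ and are needy. By Corollary 5, applied at both ends, all other vertices within distance two of $x$ or $y$ have degree 7. In particular, such pairs $\{x,y\}$ are pairwise disjoint. The end of larger degree has at least four other neighbours, and each gives its whole unit to the pair. The pair therefore ends with total charge at least $9-12+4>0$.

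*Suppose that $x$ is on no tight edge.* Then $d(x)\in\{3,4,5\}$. By Corollary 5, no neighbour of $x$ is adjacent to a needy 6-vertex. So each neighbour $u$ of degree 7 gives $x$ at least $1/s(u)$.

- If $d(x)\in\{4,5\}$, then $x$ receives at least $6-d(x)$, by Lemma 8.
- If $d(x)=3$, its three neighbours have degree 7. All their other small neighbours lie in $Z$, and so are not needy. Thus $x$ receives 3.

In both cases $x$ ends with nonnegative charge.

Hence $\sum_{v\in V(H)}(d_H(v)-6)\ge0$, and the minor $H$ has average degree at least 6. This proves Theorem 2, and with it Theorem 1. ∎
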